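\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\pnp}{\mathrm{P}^{\mathrm{NP}}}
\newcommand{\fpt}{\mathrm{FPT}}
\newcommand{\cost}{\mathrm{cost}}

\title{Virtual Budgets in Method of Equal Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Method of Equal Shares often leaves money unspent, so cities rerun it
  with ever larger virtual budgets until the real one is used up. We
  determine the complexity of this procedure. Deciding if it selects a
  given candidate is $\pnp$-complete. This holds for the add-one
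  completion used in practice, even if all costs are equal, and for its
  continuous variant, even in ordinary committee elections. Under SETH,
  trying the increments one by one is essentially optimal. Further, for
  committees of size $k$ the best virtual budget is $\np$-hard to
  approximate within $k^{1-\varepsilon}$. These results follow from a
  single theorem: Already for equal costs, the rule can evaluate any
  Boolean circuit on the binary digits of its budget.
\end{abstract}

\section{Introduction}

In participatory budgeting, the residents of a city mark the projects
that they would like to see, and a voting rule chooses which ones to
fund. If all the projects cost the same, then this is simply an
election of a fixed-size committee. Method of Equal Shares (MEqS) of
\citet{ps20} and \citet{pps21} handles both tasks by splitting the
budget evenly among the voters and letting them buy, one at a time, the
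candidates that they approve. The rule is proportional, it runs in
polynomial time, and it has been adopted in Poland, Switzerland, and
the Netherlands. On its own, however, it tends to stop early (in the
experiments of \citet{pabulib} it spent, on average, between a third
and a half of the money). So the organizers pretend that the voters are
richer than they are. They add a unit of currency to each voter's
share, rerun the rule from scratch, and repeat until the real budget is
used up. This is known as the Add1 completion.

The number of reruns may be exponential in the length of the input, and
binary search does not apply because a larger virtual budget may lead
to lower spending. \citet{kre25} looked for a faster procedure and, to
this end, turned to a simplified rule. For MEqS itself, they left the
complexity of choosing the virtual budget open. We answer the following
three questions:
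\begin{enumerate}
\item Can we get the outcome of Add1 without going through the budgets
  one by one? We show that its winner problem is $\pnp$-complete, even
  if all costs are equal. Under SETH, for a budget $B$ no algorithm
  runs in time $B^{1-\varepsilon}$ times a polynomial, so the naive
  loop is essentially optimal.
\item Are large costs to blame? They are not. If the virtual budget
  grows continuously, then the problem is $\pnp$-complete for unit
  costs, where the input contains no large numbers at all.
\item Can we find a virtual budget that is only approximately the best?
  For unit costs and committee size $k$, it is $\np$-hard to tell if
  some budget fills exactly $k$ seats, or if each feasible one fills at
  most $k^\varepsilon$ of them. We also show that the decision problem
  is in $\np$, as asked by \citet{kre25}.
\end{enumerate}
Table~\ref{tab:results} lists the results. The lower bounds do not
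depend on the tie-breaking order or on the choice between the two
standard utility models.

\begin{table}[t]
  \centering
  \begin{tabular}{l|cc}
    \toprule
    Problem & Equal costs, in binary & Unit costs \\
    \midrule
    Add1-\textsc{Winner} & $\pnp$-complete & $\p$ \\
    Add1U-\textsc{Winner} & $\pnp$-complete & $\p$ \\
    AddOpt-\textsc{Winner} & $\pnp$-complete & $\pnp$-complete \\
    \midrule
    \textsc{Best-Budget} (decision) & $\np$-complete & $\np$-complete \\
    \textsc{Best-Budget} (ratio $k^{1-\varepsilon}$) & $\np$-hard & $\np$-hard \\
    \bottomrule
  \end{tabular}
  \caption{\label{tab:results}Our results. Membership in $\pnp$ and
    $\np$ holds for arbitrary costs. All the problems are in $\fpt$ for
    the number of candidates and, if the costs are equal, for the number
    of voters.}
\end{table}

Our starting point is the proof of \citet{jf23} that detecting ties
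under MEqS is $\mathrm{coNP}$-complete. They emulate unequal budgets by
making the voters first buy otherwise irrelevant candidates. After
that, candidates with common supporters exclude each other, so a run of
the rule spells out a combinatorial object, and a final choice between
two candidates reveals if this object is a solution. In their proof,
the object is picked by the tie-breaking. We let the digits of the
virtual budget pick it instead. For this we need to set the voters'
budgets with exponential precision using polynomially many purchases,
and we need a gadget that reads the digits.

Several other works are close to ours. \citet{ke23} and \citet{kre25}
compute the next budget at which the simplified rule, Exact Equal
Shares, changes its solution. \citet{fhh25} show that a single run of
MEqS is $\p$-hard, and \citet{control} show that controlling MEqS by
adding candidates is $\np$-hard for unit costs. Our logic gates work on
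the same principle as the $\p$-completeness of the lexicographically
first maximal independent set \citep{cook}. \citet{ke24} use sums of
unit fractions to obtain tiny score differences in unweighted
elections, for local search PAV; the sums that we use are classic
partial fraction decompositions. With unequal costs, it is easy to get
exponentially many outcomes (take costs $1,2,4,\ldots$), and we claim
no novelty there. Finally, \citet{ds19} show that the simplex algorithm
implicitly solves $\np$-hard problems as it runs, and we prove a
statement of the same kind for Add1.

\section{Preliminaries}

An election consists of a set $C$ of $m$ candidates and a collection of
$n$ voters. Each candidate $c$ has a nonempty set $A(c)$ of
\emph{supporters}, i.e., voters who approve $c$, and a positive integer
$\cost(c)$. An instance also includes an integer budget $B$. Numbers
are encoded in binary and voters are listed one by one. To avoid
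trivial cases, we assume that $\cost(c) \leq B < \cost(C)$ for each
$c$. A set $W \subseteq C$ is \emph{feasible} if $\cost(W) \leq B$, and
it is \emph{exhaustive} if it is feasible and no proper superset of it
is. For unit costs, $B$ is the committee size and we denote it by $k$.

We run MEqS with an arbitrary virtual budget of $b \geq 0$ per voter:
\begin{enumerate}
\item[] Each voter $v$ starts with $\mu(v) = b$ units of money. An
  unselected candidate $c$ is \emph{affordable} if
  $\sum_{v \in A(c)} \mu(v) \geq \cost(c)$. If so, its \emph{price}
  $\rho_c$ is the smallest $\rho$ such that
  $\sum_{v \in A(c)} \min(\mu(v),\rho) = \cost(c)$. In each iteration
  we select an affordable candidate $c$ with the lowest
  $\rho_c/u(c)$, breaking ties according to a fixed order, and each
  $v \in A(c)$ pays $\min(\mu(v),\rho_c)$. We stop when no candidate is
  affordable, and we denote the selected set by $W(b)$.
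\end{enumerate}
Here either $u(c) = 1$ for all $c$ (cardinality utilities) or
$u(c) = \cost(c)$ for all $c$ (cost utilities). For equal costs the two
variants coincide. The price of $c$ is at least $\cost(c)/|A(c)|$, at
most $\cost(c)$, and at most the money of its richest supporter.
Scaling $b$ and all the costs by the same factor does not affect the
outcome.

We call $b$ \emph{terminal} if $W(b)$ is exhaustive or infeasible. The
set $W(B/n)$ is always feasible, and each $b \geq \cost(C)$ is terminal
because then $W(b) = C$. We consider three completions:
\begin{enumerate}
\item Add1 tries $b = B/n,\ B/n+1,\ B/n+2, \ldots$ until it reaches a
  terminal value. It outputs the current set if it is feasible, and the
  previous one otherwise \citep{pabulib}.
\item Add1U extends the output of Add1 to an exhaustive set, using the
  utilitarian greedy rule \citep{pabulib}.
\item AddOpt is the continuous variant of Add1 (we borrow the name from
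  \citet{kre25}). By Proposition~\ref{pro:pieces} below,
  $[B/n,\infty)$ splits into finitely many intervals, possibly single
  points, on which $W$ is constant. AddOpt visits them from left to
  right and stops in the same way as Add1.
\end{enumerate}

The class $\pnp$ consists of the problems solvable in polynomial time
with an $\np$ oracle. \citet{krentel} has shown that the following
problem is $\pnp$-complete under many-one reductions: Given a Boolean
formula $\varphi$, decide if $\varphi$ is satisfiable and its
lexicographically largest satisfying assignment sets the last variable
to~$1$. The Strong Exponential Time Hypothesis (SETH) says that for each
$\varepsilon > 0$ there is a $\kappa$ such that satisfiability of
$\kappa$-CNF formulas with $q$ variables cannot be decided in time
$O(2^{(1-\varepsilon)q})$ \citep{ip01}.

\section{Winners of the Completed Rule}

We begin with the task that an election organizer faces.

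\begin{definition}
  Let $f$ be Add1, Add1U, or AddOpt. The input to $f$-\textsc{Winner}
  is an instance and a candidate $p$. The question is whether the
  output of $f$ contains $p$.
\end{definition}

Add1 runs MEqS at most $mB+1$ times, so Add1-\textsc{Winner} and
Add1U-\textsc{Winner} have pseudopolynomial algorithms and are in $\p$
for unit costs. Our remaining upper bounds rely on the fact that the
outcome changes only at budgets with short descriptions.

\begin{proposition}\label{pro:pieces}
  Let $U$ be the highest cost and let $Q = 2n^{m+3}U^2$. If an open
  interval $I$ of budgets contains no fraction with denominator at most
  $Q$, then $W$ is constant on $I$. For unit costs, this also holds with
  $Q = 2n^{n+3}\,n!$.
\end{proposition}
\begin{proof}
  For a candidate $c$ and a nonempty set $R \subseteq A(c)$, let:
  \[
    \textstyle \rho(c,R) = \frac{1}{|R|}\big(\cost(c) - \sum_{v \in A(c) \setminus R} \mu(v)\big).
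  \]
  If $c$ is affordable, then $\rho_c = \rho(c,R)$ for the unique
  nonempty $R$ that satisfies
  $R = \{v \in A(c) \mid \mu(v) \geq \rho(c,R)\}$. Buying $c$ subtracts
  $\rho(c,R)$ from the money of the members of $R$ and leaves the other
  supporters with nothing. By a \emph{history} we mean the list of the
  pairs $(c,R)$ for the purchases made so far.

  For a fixed history, each $\mu(v)$ is an affine function of $b$. By
  induction, the slopes of these functions are nonnegative and sum up
  to $n$, and all their coefficients are multiples of $1/D$, where
  $D \leq n^m$ is the product of the sizes of the sets $R$ in the
  history. The next step of the rule is determined by the signs of the
  following \emph{tests}:
  \[
    \textstyle \sum_{v \in A(c)} \mu(v) - \cost(c), \qquad
    \mu(v) - \rho(c,R), \qquad
    \frac{\rho(c,R)}{u(c)} - \frac{\rho(c',R')}{u(c')}.
  \]
  Each test is affine in $b$ and its slope is at most $2n$ in absolute
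  value. Its coefficients become integers after multiplying by some
  positive integer not larger than $Dn^2U^2$. So a test is either
  constant, or its root has denominator at most $2n^3U^2D \leq Q$.
  Hence each test has a constant sign on $I$ and, by induction on the
  iterations, all $b \in I$ lead to the same history.

  For unit costs, call a purchase \emph{plain} if $\mu(v)$ is the zero
  function for each $v \in A(c) \setminus R$. Such a purchase subtracts
  $1/|R|$, which is a multiple of $1/n!$. Every other purchase turns
  the function of some further voter into zero for good, so there are
  at most $n$ of them. Thus we can let $D$ be $n!$ times the product of
  $|R|$ over the purchases that are not plain, and $D \leq n!\,n^n$.
\end{proof}

The bound on $D$ also confirms that $W(b)$ is computable in polynomial
time for each rational $b$. Let $F$ be the set of fractions in
$[B/n,\cost(C)]$ with denominators at most $2Q$. Both ends of this
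interval have denominators at most $Q$. Between two consecutive
fractions with denominators at most $Q$ lies their mediant, whose
denominator is at most $2Q$. So, going through $F$ in increasing order,
we see the same sequence of outcomes as when going through all the
budgets $b \geq B/n$.

For the lower bounds, we follow \citet{jf23} and create unequal budgets
by having the voters buy auxiliary candidates first. A candidate with
$j$ sufficiently rich supporters charges each of them a $1/j$ fraction
of its cost. The next lemma shows that polynomially many such charges
suffice to reach any of exponentially many targets.

\begin{lemma}\label{lem:drain}
  Let $\Pi = \pi_1 \cdots \pi_t$ be the product of the first $t$ primes,
  let $M \geq t$ be an integer, and let $P = M\Pi$. Given an integer
  $e$ with $0 \leq e \leq P$, we can compute in polynomial time
  nonnegative integers $a_1, \ldots, a_t$ such that
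  $\sum_i a_i \frac{P}{M\pi_i} = 2P-e$ and $\sum_i a_i \leq 2M\pi_t$.
\end{lemma}
\begin{proof}
  We have $P/(M\pi_i) = \Pi/\pi_i$, which is invertible modulo $\pi_i$
  and divisible by the other $t-1$ primes. Choose
  $a_i \in \{0,\ldots,\pi_i-1\}$ so that
  $a_i\Pi/\pi_i \equiv 2P-e \pmod{\pi_i}$. The number
  $2P-e-\sum_i a_i\Pi/\pi_i$ is divisible by each $\pi_i$, and it is
  nonnegative because the sum is at most $t\Pi \leq P$. So it equals
  $j\Pi$ for an integer $j \geq 0$, and it remains to add $j\pi_1$ to
  $a_1$. Finally, $\frac{\Pi}{\pi_t}\sum_i a_i \leq 2P$ gives the bound
  on $\sum_i a_i$.
\end{proof}

We are ready for the theorem on which all our hardness results rest.
The size of a circuit counts its inputs, gates, wires, and outputs. The
voters $w_j$ will only be needed in Section~\ref{sec:best}.

\begin{theorem}\label{thm:circuit}
  Consider a Boolean circuit of size $\sigma$ that computes functions
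  $g_1, \ldots, g_\ell \colon \{0,\ldots,2^r-1\} \to \{0,1\}$ from the
  $r$ binary digits of their argument. In polynomial time we can
  construct positive integers $K$, $M$, $\Pi$ and an election with
  distinguished candidates $o_1, \ldots, o_\ell$ and voters
  $w_1, \ldots, w_\ell$, where each candidate costs $P = M\Pi$. We have
  $n \geq m$, $M \leq \sigma^{O(1)}$, and
  $2^r \leq P \leq 2^r\sigma^{O(1)}$. For each $b \geq 0$ and
  $z = b-2P$, however the ties are broken, the following hold:
  \begin{enumerate}
  \item If $z < 0$ then $|W(b)| \leq K$. If, additionally, $b \geq P$,
    then each $w_j$ is left with less than $\Pi$.
  \item If $0 \leq z < 2^r$ then $W(b)$ consists of exactly $K$
    nondistinguished candidates and of those $o_j$ for which
    $g_j(\lfloor z \rfloor) = 1$. Voter $w_j$ is left with $0$ if
    $o_j \in W(b)$, and with $\Pi+z$ otherwise.
  \end{enumerate}
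\end{theorem}
\begin{proof}
  We may assume that the circuit consists of NOR gates, each with one
  or two distinct inputs. We arrange it into a list of \emph{nodes}.
  The list starts with $y_1, \bar y_1, \ldots, y_r, \bar y_r$, where
  $y_j$ is the input digit of weight $2^{r-j}$ and $\bar y_j$ is a gate
  that negates it. Next come the gates of the circuit in a topological
  order, each followed by a new gate that negates it. The list ends with
  new gates $o_1, \ldots, o_\ell$, where the only input of $o_j$ is the
  negation of the node that computes $g_j$. Thus $o_j$ computes $g_j$.
  Let $N$ be the number of nodes. On every input, exactly $(N-\ell)/2$
  of the first $N-\ell$ nodes have value~$1$.

  Let $t$ be the smallest number such that
  $\Pi = \pi_1 \cdots \pi_t \geq 2N2^r$. Set $M = 4N^3$ and $P = M\Pi$.
  We have $t \leq r+2+\log_2 N \leq M$ and $\Pi < 2N2^r\pi_t$. As
  $\pi_t$ is polynomial in $t$, the bounds on $M$ and $P$ follow.

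  Each node is a candidate. We form the following groups of \emph{main}
  voters, and we assign an integer \emph{endowment} $e(v)$ to each of
  them:
  \begin{enumerate}
  \item For each gate $h$ and each of its inputs $g$, there is a voter
    who approves $g$ and $h$, with endowment~$\Pi$.
  \item For each $o_j$, there is a voter $w_j$ who approves $o_j$, with
    endowment $\Pi$.
  \item For all $i < j \leq r$, there is a voter who approves $y_i$ and
    $y_j$, with endowment $D_j2^{r-i}$, and a voter who approves
    $\bar y_i$ and $y_j$, with endowment $0$. Here
    $D_j = |A(y_j)|-(j-1)$, where $A(y_j)$ includes the voters from all
    four groups.
  \item For the $i$-th node $h$ on the list, there are
    $\alpha_h = N+1-i$ voters who approve $h$ and no other node. Their
    endowments differ by at most $1$. We choose them so that the total
    endowment of all the supporters of $h$ is $P$ if $h$ is a gate, and
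    $P-D_j2^{r-j}$ if $h = y_j$.
  \end{enumerate}
  We call the voters from the first three groups \emph{links}, and those
  from the last one \emph{anchors}. Each node has at most $N$ links and
  at most $2N$ supporters. So $1 \leq D_j \leq 2N$ and each link has
  endowment at most $\Pi$. As $P > (N+1)\Pi$, the anchors of $h$ get
  endowments between $0$ and $\lceil P/\alpha_h \rceil \leq P$.

  Next, for each main voter $v$ we apply Lemma~\ref{lem:drain} to
  $e(v)$. For each $i$, we add $a_i$ \emph{draining} candidates. Each of
  them is approved by $v$ and by $M\pi_i-1$ new voters, who approve no
  one else. Let $K_0$ be the number of draining candidates and let
  $K = K_0+(N-\ell)/2$. The election has polynomial size. We have
  $n \geq m$ because each node has its own anchor and each draining
  candidate has its own new voters.

  Let us analyze a run of MEqS. If $b < P/(2N)$, then no node is ever
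  affordable and the theorem holds. So assume that $b \geq P/(2N)$. An
  unselected draining candidate has at least $2M-1 > 2N$ supporters who
  have not spent anything. Hence it is affordable and its price is below
  $P/(2N)$. The price of a node is at least $P/(2N)$, so all the
  draining candidates are bought first.

  When a draining candidate with $M\pi_i$ supporters is bought, its main
  voter $v$ either pays at least $P/(M\pi_i)$ or runs out of money. So,
  after all these purchases, $v$ has at most
  $\max(0,\,b-(2P-e(v))) = \max(0,\,e(v)+z)$. If $z \geq 0$ then, by
  induction, all the supporters can always pay an equal part of the
  cost, and $v$ ends up with exactly $e(v)+z$.

  If $z < 0$, then each main voter has at most his or her endowment, and
  strictly less if the endowment is positive. Thus no node is affordable
  and each $w_j$ has less than $\Pi$. This proves the first claim.

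  From now on, let $0 \leq z < 2^r$. Each link has less than $2\Pi$, and
  each anchor of a node $h$ has at most $P/\alpha_h+\Pi$. Whenever $h$
  is affordable, its price is at most the money of its richest
  supporter, and we also have $P \leq \alpha_h\rho_h+2N\Pi$.
  Consequently:
  \begin{equation}\label{eq:price}
    P/\alpha_h - 2N\Pi \;\leq\; \rho_h \;\leq\; P/\alpha_h + \Pi.
  \end{equation}
  If $g$ precedes $h$ on the list, then
  $P/\alpha_h - P/\alpha_g \geq P/N^2 = 4N\Pi > (2N+1)\Pi$. So,
  by~\eqref{eq:price}, the rule always selects the first affordable node
  on the list. An unaffordable node never becomes affordable, which
  means that the rule scans the list once and buys each node that is
  affordable at its turn. Further, \eqref{eq:price} gives
  $\rho_h \geq (4N^2-2N)\Pi \geq 2\Pi$, so buying a node takes all the
  money of its links. Therefore, at the turn of node $h$, a supporter
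  $v$ of $h$ has $0$ if $v$ approves an earlier selected node, and has
  $e(v)+z$ otherwise.

  Let $x = \lfloor z \rfloor = \sum_j x_j2^{r-j}$, with
  $x_j \in \{0,1\}$. We show by induction along the list that a node is
  selected if and only if its value on input $x$ is $1$. There are two
  cases:
  \begin{enumerate}
  \item The node is a gate. If none of its inputs was selected, then its
    supporters have at least $P$ and it is selected. Otherwise, they
    have at most $P-\Pi+2Nz < P$ and it is not.
  \item The node is $y_j$. For each $i < j$, exactly one of $y_i$ and
    $\bar y_i$ was selected. So exactly $j-1$ supporters of $y_j$ were
    emptied, and their endowments sum up to
    $D_j\sum_{i<j}x_i2^{r-i}$. The other $D_j$ supporters jointly have:
    \[
      \textstyle P + D_j\big(z - \sum_{i<j}x_i2^{r-i} - 2^{r-j}\big).
    \]
    This is at least $P$ if and only if $x_j = 1$.
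  \end{enumerate}
  Hence $W(b)$ is as claimed. The only node that $w_j$ approves is
  $o_j$, and $w_j$ is a link, so $w_j$ is left with $0$ if $o_j$ is
  selected and with $\Pi+z$ otherwise.
\end{proof}

For example, if $g_j$ returns the $j$-th digit and we divide all the
amounts by $P$, then we get a unit-cost election of size $r^{O(1)}$ in
which different virtual budgets lead to $2^r$ different committees.
More importantly, raising the budget makes the rule search through all
the inputs of a circuit.

\begin{theorem}\label{thm:winner}
  Add1-\textsc{Winner} and Add1U-\textsc{Winner} are $\pnp$-complete,
  even if all costs are equal. AddOpt-\textsc{Winner} is
  $\pnp$-complete, even for unit costs.
\end{theorem}
\begin{proof}
  We first show membership, for arbitrary costs. Deciding if one of the
  first $j$ budgets $B/n, B/n+1, \ldots$ is terminal is in $\np$. So we
  can find the first terminal one by binary search on $j$, and this
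  gives the outputs of Add1 and Add1U. For AddOpt, we need the first
  terminal element of $F$ and its predecessor in $F$. The elements of
  $F$ have polynomial length and differ by at least $1/(2Q)^2$. Hence we
  can isolate each of these two by binary search with an $\np$ oracle,
  and then use the oracle to extract its numerator and denominator bit
  by bit.

  For hardness, let $\varphi$ be an instance of Krentel's problem with
  $q$ variables. For $0 \leq y < 2^{q+1}$, let $\psi(y) = 1$ if and only
  if $y \geq 2^q$, or $y < 2^q$ and the bitwise complement of the
  $q$-digit representation of $y$ satisfies $\varphi$. Let $y^*$ be the
  smallest $y$ with $\psi(y) = 1$. Let $\chi(y) = 1$ if and only if $y$
  is even and $y < 2^q$. Then $\varphi$ is a \emph{yes}-instance exactly
  if $\chi(y^*) = 1$.

  We set $r = q+2$ and write each input as $x = 2y+\beta$, where
  $\beta \in \{0,1\}$. We apply Theorem~\ref{thm:circuit} to the
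  functions:
  \[
    g_1(x) = \psi(y) \wedge \chi(y), \qquad
    g_2(x) = \psi(y) \wedge \neg\chi(y), \qquad
    g_3(x) = \psi(y) \wedge \beta.
  \]
  We let $k = K+1$, $B = kP$, and $p = o_1$. Since $k \leq m \leq n$,
  the completions start at $B/n \leq P$, where $z = b-2P$ is negative.
  As $z$ grows, the following happens:
  \begin{enumerate}
  \item For $z < 2y^*$, at most $k-1$ candidates are selected, so $b$ is
    not terminal.
  \item For $2y^* \leq z < 2y^*+1$, exactly $k$ candidates are selected.
    They include $p$ if and only if $\chi(y^*) = 1$.
  \item For $2y^*+1 \leq z < 2y^*+2$, exactly $k+1$ candidates are
    selected.
  \end{enumerate}
  Add1 moves in steps of length $1$, so it visits the second range and
  stops there with an exhaustive set. Add1U has nothing to add, and
  AddOpt stops in the same range. Thus each of the three outputs
  contains $p$ if and only if $\varphi$ is a \emph{yes}-instance.
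  Finally, the output of AddOpt does not change when we divide $B$ and
  all the costs by $P$.
\end{proof}

The third range in this proof shows that hardness also holds if we skip
the exhaustiveness check and stop only upon overspending. Moreover,
the reduction is efficient enough to match the running time of Add1.

\begin{corollary}
  Unless SETH fails, there is no $\varepsilon > 0$ such that
  Add1-\textsc{Winner} can be solved in time
  $B^{1-\varepsilon}(n+m)^{O(1)}$, even if all costs are equal. The same
  holds for Add1U-\textsc{Winner}.
\end{corollary}
\begin{proof}
  Fix $\kappa$ and let $\varphi$ be a $\kappa$-CNF formula with $q$
  variables and no repeated clauses, so its size is polynomial in $q$.
  We use the above reduction, except that $\chi(y) = 1$ if and only if
  $y < 2^q$. Then $p$ is selected exactly if $\varphi$ is satisfiable.
  We have $n+m \leq q^{O(1)}$ and $B = kP \leq 2^qq^{O(1)}$. So the
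  assumed algorithm would decide satisfiability in time
  $O(2^{(1-\varepsilon/2)q})$ for every $\kappa$.
\end{proof}

Our elections have many candidates and many voters. This is
unavoidable, unless $\p = \np$.

\begin{theorem}\label{thm:fpt}
  For each of the three completions, the \textsc{Winner} problem is in
  $\fpt$ when parameterized by $m$. If all costs are equal, then it is
  also in $\fpt$ when parameterized by $n$.
\end{theorem}
\begin{proof}
  It suffices to list, in $\fpt$ time, a set of points that split
  $[0,\cost(C)]$ into open intervals on which $W$ is constant. Then we
  evaluate $W$ at each point and in each interval, check which of these
  pieces contain a budget that the completion would try, and apply the
  stopping rule to the resulting list.

  If all costs are equal to $P$, then by Proposition~\ref{pro:pieces}
  we can take the points $P\gamma$, where $\gamma \in [0,m]$ is a
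  fraction with denominator at most $Q = 2n^{n+3}n!$. There are
  $O(mQ^2)$ of them. For the parameter $m$, note that voters with
  identical ballots always have the same amount of money. So, in the
  proof of Proposition~\ref{pro:pieces}, we only need sets $R$ that are
  unions of classes of such voters, and there are at most $2^m$ classes.
  The number of histories and distinct tests is then bounded by a
  function of $m$, and we take the roots of the nonconstant tests.
\end{proof}

\section{Best Virtual Budget}\label{sec:best}

The completions above stop at the first terminal budget, even though a
later one might be better. We now let the organizer pick any budget.

\begin{definition}
  In the \textsc{Best-Budget} problem we are given an instance and we
  seek a value $b \geq B/n$ that maximizes $\cost(W(b))$, subject to
  $W(b)$ being feasible. In the decision variant we are also given an
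  integer $L$ and we ask if the maximum is at least $L$.
\end{definition}

The proof of Theorem~\ref{thm:fpt} applies to this problem too.
Further, every outcome is attained at some element of $F$, which has
polynomial length. This gives the following.

\begin{proposition}
  The decision variant of \textsc{Best-Budget} is in $\np$.
\end{proposition}

One might hope that for unit costs some easily found budget fills at
least a fair share of the seats. To rule this out, we let the output of
a circuit decide about nearly all of them.

\begin{theorem}\label{thm:gap}
  Fix $\varepsilon \in (0,1)$. Given a unit-cost election and a
  committee size $k$, it is $\np$-hard to distinguish between the
  following two cases:
  \begin{enumerate}
  \item There is a $b \geq k/n$ such that $|W(b)| = k$.
  \item For each $b$, either $|W(b)| \leq k^\varepsilon$ or
    $|W(b)| > k$.
  \end{enumerate}
\end{theorem}
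\begin{proof}
  Let $\varphi$ be a 3-CNF formula with $q$ variables and no repeated
  clauses. We apply Theorem~\ref{thm:circuit} with $r = 2q$ and a single
  function $g_1$, where $g_1(x) = 0$ if and only if the last $q$ digits
  of $x$ satisfy $\varphi$. Let $E$ be the resulting election and let
  $m_0$ be its number of candidates. We set:
  \[
    H = m_0^{\lceil 1/\varepsilon \rceil}, \qquad
    k = K+H, \qquad
    s = 2MH + \lceil 2P/2^{2q} \rceil, \qquad
    T = 2s+2.
  \]
  These numbers are polynomial in $q$. In particular, we may assume that
  $s \leq 2^q$, as the finitely many remaining formulas can be solved
  directly. Since $P \geq 2^{2q}$, the value $z^* = 2P/s$ satisfies
  $2^q \leq z^* \leq 2^{2q}$.

  We replace each voter of $E$ with $T$ copies and we add two groups of
  candidates:
  \begin{enumerate}
  \item There are $H$ \emph{bonus} candidates. Each is approved by $s$
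    new voters and by $2M$ copies of $w_1$. Different bonus candidates
    use different copies, which is possible because $2MH \leq T$.
  \item There are $k+1$ \emph{guard} candidates, each approved by $s$
    new voters.
  \end{enumerate}
  Every new voter approves a single candidate. Each candidate costs
  $TP = 2sP+2P$ and the budget is $B = kTP$. Dividing all the amounts by
  $TP$ gives the unit-cost instance.

  Fix $b$ and let $z = b-2P$. Until a new candidate is bought, the rule
  proceeds exactly as in $E$, with the same prices, and these are at
  most $P$. A new candidate has at most $s+2M < T$ supporters, so its
  price exceeds $P$. Thus the rule first completes its run from $E$.
  Afterward, it buys each new candidate that is affordable, because
  their sets of supporters are pairwise disjoint. There are three cases:
  \begin{enumerate}
  \item Let $z \geq z^*$, which is equivalent to $sb \geq TP$. Then all
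    the guard candidates are bought and $|W(b)| > k$. In the other two
    cases none of them is affordable.
  \item Let $z < 0$. If $b < P$, then the supporters of a bonus
    candidate have less than $TP$, as there are fewer than $T$ of them.
    If $b \geq P$, then each copy of $w_1$ has less than $\Pi$, so these
    supporters have less than $2sP+2M\Pi = TP$. Hence $|W(b)| \leq m_0$.
  \item Let $0 \leq z < z^*$. If $g_1(\lfloor z \rfloor) = 1$, then the
    copies of $w_1$ have no money, no bonus candidate is affordable, and
    $|W(b)| \leq m_0$. If $g_1(\lfloor z \rfloor) = 0$, then the
    supporters of each bonus candidate have
    $s(2P+z)+2M(\Pi+z) \geq TP$, and so $|W(b)| = K+H = k$.
  \end{enumerate}
  If $\varphi$ has a satisfying assignment $x < 2^q$, then $b = 2P+x$
  leads to exactly $k$ candidates. The voters pay $B$ for them, so
  $b \geq B/n$. If $\varphi$ is unsatisfiable, then each feasible
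  outcome has at most $m_0 \leq k^\varepsilon$ members.
\end{proof}

An algorithm with approximation ratio $k^{1-2\varepsilon}$ would tell
the two cases of Theorem~\ref{thm:gap} apart, so we obtain our last
result.

\begin{corollary}
  The decision variant of \textsc{Best-Budget} is $\np$-complete, even
  for unit costs. Unless $\p = \np$, there is no $\varepsilon > 0$ for
  which unit-cost \textsc{Best-Budget} has a polynomial-time
  $k^{1-\varepsilon}$-approximation algorithm.
\end{corollary}

\section{Summary}

A single run of Method of Equal Shares is easy, but completing the rule
by raising the budget makes it $\pnp$-complete. In the worst case, there
is essentially no shortcut through the Add1 loop, and even ordinary
committee elections hide their good virtual budgets too well for any
useful approximation. These are worst-case results on artificial
elections, and they do not contradict the fact that Add1 is
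pseudopolynomial. We leave open whether the equal-cost problems are in
$\fpt$ for the committee size, and whether our unit-cost results extend
to Exact Equal Shares.

\end{document}
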